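\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}

\title[Uniqueness of cylindrical blow-up profiles]{Uniqueness of cylindrical blow-up profiles for the supercritical semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $\partial_tu=\Delta u+|u|^{p-1}u$ in $\R^N$ and blow up at the type I rate. Its rescalings around a point converge along subsequences to self-similar profiles. For Sobolev supercritical $p$ and nonradial $u$, it is not known in general whether the limit depends on the subsequence. We prove that it does not when one limit is a cylinder over a nonconstant radial profile of $\R^3$, with no symmetry assumption on $u$ and no spectral assumption on the profile. The convergence has a rate, nearby profiles are cylinders, and the corresponding blow-up points lie on a $\mathcal C^1$ manifold. Cylinders over other positive decaying profiles are covered under an explicit positivity condition. We also prove uniqueness, for all $N$ and $p$ and with no assumption on the limit, for nonnegative solutions that are symmetric and nonincreasing in each variable. The main step is a directional Pohozaev identity, which reduces the \L ojasiewicz inequality at a cylinder to that at its cross-section.
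\end{abstract}

\maketitle

\section{Introduction.}
This paper deals with classical solutions of
\begin{equation}\label{eq:u}
\partial_tu=\Delta u+|u|^{p-1}u\quad\text{in }\R^N\times(0,T),\qquad p>1,
\end{equation}
which satisfy the type I bound
\begin{equation}\label{eq:typeI}
\|u(t)\|_{L^\infty}\le C(T-t)^{-\beta},\qquad \beta=\frac1{p-1}.
\end{equation}
For $a\in\R^N$ we set
$$w_a(y,s)=(T-t)^{\beta}u(a+y\sqrt{T-t},t),\qquad s=-\log(T-t).$$
Then $\partial_sw_a=F(w_a)$, where
$$F(w)=\Lc w+g(w),\qquad \Lc=\Delta-\tfrac12y\cdot\nabla,\qquad g(w)=|w|^{p-1}w-\beta w.$$
This is the gradient flow in $L^2_\rho$ of
$$E(w)=\int\Big(\tfrac12|\nabla w|^2-G(w)\Big)\rho\,dy,\qquad G(w)=\int_0^wg,\qquad \rho=(4\pi)^{-N/2}e^{-|y|^2/4}.$$
A \emph{profile} is a bounded solution of $F(\Phi)=0$. A \emph{blow-up limit at $a$} is a locally uniform limit of $w_a(s_n)$ with $s_n\to\infty$. By Giga and Kohn \cite{GK}, the blow-up limits at $a$ form a nonempty connected set of profiles, all of energy
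$$\Theta(a)=\lim_{s\to\infty}E(w_a(s)).$$
The uniqueness problem asks whether this set is a single point. There are two regimes.

\smallskip
- Case 1 ($(N-2)p\le N+2$). The only profiles are $0$ and $\pm\kappa$, where $\kappa=\beta^\beta$ (see \cite{GK}). Uniqueness follows from connectedness.

- Case 2 ($(N-2)p>N+2$). Nonconstant profiles may exist. Radial ones were found by Troy \cite{T}, Budd and Qi \cite{BQ} and Lepin \cite{Le}; see also Collot, Rapha\"el and Szeftel \cite{CRS}. Uniqueness is known for radial solutions, by zero number arguments (Matano and Merle \cite{MM}). For points where a limit is constant, and for a stratification of the other points, see Wang, Wei and Wu \cite{WWW}.

\smallskip
Write $y=(\bar y,z)\in\R^\ell\times\R^k$ with $\ell+k=N$. A profile $\Phi(\bar y)$ on $\R^\ell$ is also a profile on $\R^N$, which we call the \emph{cylinder} over $\Phi$ and denote by the same letter. Cylinders do occur for finite energy solutions. For $N=4$ and $p>5$, Merle, Rapha\"el and Szeftel \cite{MRS} constructed solutions with cylindrical symmetry that converge to cylinders over radial profiles of $\R^3$.

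Without symmetry, there are two difficulties. Rotating a cylinder gives a continuum of profiles of equal energy, so the axis might turn forever. Moreover, the kernel of the linearized operator contains unbounded functions, so Simon's convergence theorem \cite{S} does not apply. Our main result shows that the limit is nevertheless unique.

\begin{theorem}[Uniqueness of cylinders over radial profiles of $\R^3$]\label{th:1}
Let $N\ge4$, let $u$ satisfy \eqref{eq:u} and \eqref{eq:typeI}, and let $\Phi$ be any nonconstant radial profile on $\R^3$. If the cylinder over $\Phi$ is a blow-up limit at $a$, then it is the only one. Moreover, for some $\alpha>0$ and all large $s$,
\begin{equation}\label{eq:rate}
\|w_a(s)-\Phi\|_{L^2_\rho}\le Cs^{-\alpha}.
\end{equation}
\end{theorem}

\begin{remark}
The operator $L_\Phi=\Lc+g'(\Phi)$ is allowed to have a kernel in $L^2_\rho(\R^3)$. If it has none, the proof gives $\alpha=1$. This is the order of the leading correction for the solutions of \cite{MRS}.
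\end{remark}

Theorem \ref{th:1} follows from a more general statement. We say that a profile $\Phi$ on $\R^\ell$ is \emph{decaying} if $\Phi>0$ and $\Phi(\bar y)\to0$ as $|\bar y|\to\infty$. For $\lambda\in\R$, let
$$Q_\lambda(\varphi)=\int_{\R^\ell}\Big(\lambda+\beta-\frac\ell4+\frac{|\bar y|^2}8\Big)\varphi^2\rho\,d\bar y.$$
We use the following condition:
\begin{equation}\tag{H}
\begin{array}{l}
Q_\lambda(\varphi)>0\text{ whenever }\lambda\in\{\frac12,1,\frac32,\dots\},\ \ 0\ne\varphi\in L^2_\rho(\R^\ell),\ \ L_\Phi\varphi=\lambda\varphi,\\[2pt]
\text{and $\varphi$ is orthogonal to }\partial_1\Phi,\dots,\partial_\ell\Phi.
\end{array}
\end{equation}
If $\ell\le4+4\beta$, and in particular if $\ell\le4$, the inequality is automatic for $\lambda\ge1$. In that range (H) holds as soon as the eigenvalue $\frac12$ comes only from translations.

\begin{theorem}[Uniqueness of general cylinders]\label{th:2}
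Let $u$ satisfy \eqref{eq:u} and \eqref{eq:typeI} with $p\ge2$. Let $\Phi$ be a decaying profile on $\R^\ell$, $\ell<N$, which satisfies \textup{(H)}. If the cylinder over $\Phi$ is a blow-up limit at $a$, then it is the only one, and \eqref{eq:rate} holds.
\end{theorem}

By Case 1, the assumption $p\ge2$ is no restriction when $\ell\le6$. The proof rests on two arguments.
\begin{itemize}
\item[-] An identity for each directional derivative $\partial_ew$. For profiles, its sum over a basis is the Pohozaev identity of \cite{GK}. Under (H) it shows that a function $w$ close to the cylinder satisfies $\|\nabla_zw\|^2\le C\|F(w)\|$ in $L^2_\rho$, after a rotation.
\item[-] A comparison of the $z$-average of $w$ with a non-explicit, finite dimensional analytic family of functions on $\R^\ell$. Together with the first argument, this gives a \L ojasiewicz inequality at the cylinder.
\end{itemize}

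The closest earlier results concern geometric flows. For mean curvature flow, uniqueness is due to Colding and Minicozzi \cite{CM} for round cylinders and to Chodosh and Schulze \cite{CS} for asymptotically conical shrinkers. The idea of controlling the unbounded part of the kernel by a quadratic obstruction appears in Zhu \cite{Zh}, and for Ricci flow in Fang and Li \cite{FL} and Li \cite{Li}. Our second argument is Simon's reduction \cite{S}, in a setting analogous to that of \cite{CS}. We impose the constraints through compactly supported functions, as in \cite{O}.

The estimates are uniform near the cylinder, and this has geometric consequences.

\begin{theorem}[Rigidity, and regularity of the cylindrical blow-up set]\label{th:3}
Assume the hypotheses of Theorem \ref{th:1} or Theorem \ref{th:2}.

(i) A profile that is close enough to $\Phi$ in $L^2_\rho(\R^N)$, in terms of a bound on its $L^\infty$ norm, is invariant under a $k$-dimensional space of translations and has energy $E(\Phi)$.

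(ii) Near $a$, the closed set $\{b:\Theta(b)\ge E(\Phi)\}$ is contained in a $k$-dimensional $\mathcal C^1$ manifold. At its points near $a$ the blow-up limit is unique, and depends continuously on the point.
\end{theorem}

In a standard symmetry class, no assumption on the limit is needed.

\begin{theorem}[Uniqueness for solutions monotone in each variable]\label{th:4}
Let $N\ge1$ and $p>1$. Let $u\ge0$ satisfy \eqref{eq:u} and \eqref{eq:typeI}. Assume that, for each $i$, $u$ is even in $x_i$ and $x_i\partial_iu\le0$. Then the blow-up limit at the origin is unique.
\end{theorem}

We do not solve the uniqueness problem in full. Profiles that are neither decaying nor cylinders over decaying profiles are not covered, and neither are cylinders for which (H) fails.

Section \ref{sec:2} contains the main steps of the proofs. Three longer arguments are postponed to Section \ref{sec:3}.

\section{Setting of the problem and strategy of the proof of uniqueness.}\label{sec:2}
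The proof has three parts.
\begin{itemize}
\item Part 1: We show that a function close to the cylinder is almost invariant in $k$ directions.
\item Part 2: We prove a \L ojasiewicz inequality for almost invariant functions.
\item Part 3: We combine the first two parts and prove the theorems.
\end{itemize}

In each dimension, $\rho$ denotes the Gaussian density of mass one defined above. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2_\rho$, and $\|\cdot\|_q$ for the norm of $L^q_\rho$. We use the standard facts that
\begin{equation}\label{eq:gauss}
\big\||y|f\big\|\le C\|f\|_{H^1_\rho}\qquad\text{and}\qquad H^1_\rho\subset L^2_\rho\text{ is compact}.
\end{equation}
Thus $L_w=\Lc+g'(w)$ is self-adjoint and bounded above, with compact resolvent, whenever $w$ is bounded. For a unit vector $e$ and $y_e=y\cdot e$, the adjoint of $\partial_e$ is $\frac12y_e-\partial_e$. Hence
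\begin{equation}\label{eq:adj}
|\langle\partial_ef,h\rangle|\le C\|f\|\,\|h\|_{H^1_\rho}.
\end{equation}

Let $\K_M$ be the set of $\mathcal C^3$ functions whose derivatives of orders $0$ to $3$ have norm at most $M$ everywhere. By \eqref{eq:typeI} and interior parabolic estimates, there is $M$ such that $w_b(s)\in\K_M$ for all $b\in\R^N$ and $s\ge1-\log T$. The same estimates, applied to self-similar solutions, show that a profile lies in $\K_M$ with $M$ controlled by its $L^\infty$ norm. On $\K_M$, convergence in $L^2_\rho$ implies convergence in $\mathcal C^2_{loc}$ and convergence of the energy. Constants may depend on $N,p,M$ and $\Phi$.

\subsection{Part 1: Almost invariance along the axis.}
Let $\Lambda=\beta+\frac12y\cdot\nabla$. For $\psi\in H^1_\rho(\R^N)$ we define
\begin{equation}\label{eq:Q}
Q(\psi)=\big\langle\psi,(\Lambda+\tfrac12)\psi\big\rangle=\int\Big(\frac12+\beta-\frac N4+\frac{|y|^2}8\Big)\psi^2\rho\,dy.
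\end{equation}
The second equality is an integration by parts. In the same way, $Q_\lambda(\varphi)=\langle\varphi,(\Lambda+\lambda)\varphi\rangle$ on $\R^\ell$.

\begin{proposition}[A directional Pohozaev identity]\label{pr:poh}
Let $w\in\K_M$, $|e|=1$, $\psi=\partial_ew$ and $F=F(w)$. Then
\begin{equation}\label{eq:poh}
2Q(\psi)=\langle y_e\partial_eF,\Lambda w\rangle-\langle y_e\psi,(\Lambda+1)F\rangle .
\end{equation}
In particular, $|Q(\partial_ew)|\le C\|F(w)\|$.
\end{proposition}

\begin{proof}
We have $F=\Delta w-\Lambda w+|w|^{p-1}w$. Since $\partial_e\Lambda=(\Lambda+\frac12)\partial_e$, $\Delta\Lambda=(\Lambda+1)\Delta$ and $\beta+1=p\beta$, we get
\begin{equation}\label{eq:lin}
(L_w-\tfrac12)\psi=\partial_eF,\qquad (L_w-1)\Lambda w=(\Lambda+1)F.
\end{equation}
The first equation gives $L_w(y_e\psi)=2\partial_e\psi+y_e\partial_eF$. Pairing this with $\Lambda w$ and using the second equation, we find
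$$\langle y_e\psi,\Lambda w\rangle+\langle y_e\psi,(\Lambda+1)F\rangle=2\langle\partial_e\psi,\Lambda w\rangle+\langle y_e\partial_eF,\Lambda w\rangle.$$
This is \eqref{eq:poh}, because
$$\langle y_e\psi-2\partial_e\psi,\Lambda w\rangle=2\langle\psi,\partial_e\Lambda w\rangle=2Q(\psi).$$
After an integration by parts, the right side of \eqref{eq:poh} is the product of $F$ with a function bounded by a fixed polynomial. The last assertion follows.
\end{proof}

\begin{lemma}[Limits of normalized derivatives]\label{le:comp}
Let $w_n\in\K_M$ converge in $L^2_\rho$ to a profile $\Phi$. Let $e_n$ be unit vectors such that $\eta_n=\|\partial_{e_n}w_n\|>0$ and $\|F(w_n)\|/\eta_n\to0$. Then a subsequence of $\psi_n=\partial_{e_n}w_n/\eta_n$ converges weakly in $H^1_\rho$ and strongly in $L^2_\rho$ to a function $\psi$ with $\|\psi\|=1$ and $L_\Phi\psi=\frac12\psi$.
\end{lemma}

\begin{proof}
Test the first equation of \eqref{eq:lin} with $\psi_n$. By \eqref{eq:adj},
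$$\|\nabla\psi_n\|^2\le C+o(1)\|\psi_n\|_{H^1_\rho}.$$
So $\psi_n$ is bounded in $H^1_\rho$, and \eqref{eq:gauss} gives the subsequence. The potentials $g'(w_n)$ are bounded and converge pointwise to $g'(\Phi)$. We can therefore pass to the limit in the weak form of the equation.
\end{proof}

Let $\Phi$ be a decaying profile on $\R^\ell$, with $k=N-\ell\ge1$. The quadratic form $e\mapsto\|\partial_e\Phi\|^2$ on $\R^N$ has kernel exactly $\{0\}\times\R^k$. For $w\in\K_M$ close to $\Phi$, let $Z(w)$ be the span of the eigenvectors associated with the $k$ smallest eigenvalues of $e\mapsto\|\partial_ew\|^2$. This space is well defined and continuous in $w$.

\begin{proposition}[Almost invariance]\label{pr:split}
Assume \textup{(H)}. There are $\epsilon,C>0$ such that, if $w\in\K_M$ and $\|w-\Phi\|<\epsilon$, then
$$\|\partial_ew\|^2\le C\|F(w)\|\qquad\text{for all unit vectors }e\in Z(w).$$
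\end{proposition}

\begin{proof}
Suppose not. Then there are $w_n\to\Phi$ and unit vectors $e_n\in Z(w_n)$ such that $\eta_n=\|\partial_{e_n}w_n\|>0$ and $\|F(w_n)\|/\eta_n^2\to0$. Since $\eta_n\le M$, Lemma \ref{le:comp} applies and gives a limit $\psi$.

The function $\psi_n$ is orthogonal to $\partial_ew_n$ for every $e\in Z(w_n)^\perp$. Hence $\psi$ is orthogonal to $\partial_1\Phi,\dots,\partial_\ell\Phi$. Moreover, $Q(\psi_n)\to0$ by Proposition \ref{pr:poh}. By \eqref{eq:Q} and Fatou's lemma,
\begin{equation}\label{eq:Qneg}
Q(\psi)\le0.
\end{equation}

Let $h_\nu(z)$, $\nu\in\mathbb N^k$, be the orthonormal Hermite polynomials, so that $\Lc h_\nu=-\frac{|\nu|}2h_\nu$. Write $\psi=\sum_\nu\varphi_\nu(\bar y)h_\nu(z)$. Then
$$L_\Phi\varphi_\nu=\lambda_\nu\varphi_\nu\quad\text{on }\R^\ell,\qquad\lambda_\nu=\frac{1+|\nu|}2,$$
and the sum is finite because $L_\Phi$ is bounded above. Every $\varphi_\nu$ is orthogonal to the $\partial_i\Phi$. For $\nu=0$ this was shown above, and for $\nu\ne0$ the eigenvalues are different.

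Since $\frac12z\cdot\nabla h_\nu=\frac{|\nu|}2h_\nu+\Delta h_\nu$, we have
$$Q(\psi)=\sum_\nu Q_{\lambda_\nu}(\varphi_\nu)+\sum_{\nu,\nu'}\langle\varphi_{\nu'},\varphi_\nu\rangle\langle h_{\nu'},\Delta h_\nu\rangle.$$
In the last sum, the second factor vanishes unless $|\nu'|=|\nu|-2$. In that case the first factor vanishes, since $\lambda_{\nu'}\ne\lambda_\nu$. So (H) gives $Q(\psi)>0$, which contradicts \eqref{eq:Qneg}.
\end{proof}

The next result removes the assumption (H) in the setting of Theorem \ref{th:1}.

\begin{proposition}[Radial profiles of $\R^3$]\label{pr:rad}
Let $\Phi$ be a nonconstant radial profile on $\R^3$. Then $p>5$ and, up to a change of sign, $\Phi$ is decaying and satisfies \textup{(H)}.
\end{proposition}

\begin{proof}
See Section \ref{sec:rad}.
\end{proof}

\subsection{Part 2: A \L ojasiewicz inequality.}
We start with the cross-section.

\begin{proposition}[Inequality at a decaying profile]\label{pr:dec}
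Let $\Phi$ be a decaying profile on $\R^\ell$. There are $\gamma_0\in(1,2]$ and $\epsilon,C>0$ such that every $w\in\K_M$ on $\R^\ell$ with $\|w-\Phi\|<\epsilon$ satisfies
$$|E(w)-E(\Phi)|\le C\|F(w)\|^{\gamma_0}.$$
If $L_\Phi$ has no kernel in $L^2_\rho(\R^\ell)$, one can take $\gamma_0=2$.
\end{proposition}

\begin{proof}
See Section \ref{sec:dec}.
\end{proof}

\begin{proposition}[Inequality at the cylinder]\label{pr:cyl}
Let $\Phi,\gamma_0,\epsilon$ be as above, and put $\gamma=\min\{\gamma_0,\frac32\}$. Let $w\in\K_M$ on $\R^N$ satisfy $\|w-\Phi\|<\epsilon$, and put $\delta=\|F(w)\|$. Assume that
$$\text{(a)}\quad\|\nabla_zw\|\le C_0\delta,\qquad\text{or}\qquad\text{(b)}\quad p\ge2\ \text{ and }\ \|\nabla_zw\|^2\le C_0\delta.$$
Then, with $C$ depending also on $C_0$,
\begin{equation}\label{eq:loj}
|E(w)-E(\Phi)|\le C\|F(w)\|^{\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ denote the Gaussian average in $z$, and put $W=Aw$ and $v=w-W$. Then $W\in\K_M$ and $\|W-\Phi\|<\epsilon$. Since $A$ commutes with $\Lc$ and $Av=0$,
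\begin{equation}\label{eq:avg}
F(W)=AF(w)-A\big[g(w)-g(W)-g'(W)v\big].
\end{equation}
An integration by parts gives
\begin{equation}\label{eq:trap}
E(w)-E(W)=-\tfrac12\langle F(w)+F(W),v\rangle+\int\Big[\tfrac12\big(g(w)+g(W)\big)v-G(w)+G(W)\Big]\rho.
\end{equation}

In case (a), the Gaussian Poincar\'e inequality in $z$ gives $\|v\|\le C\delta$. The brackets in \eqref{eq:avg} and \eqref{eq:trap} are $O(|v|)$ and $O(v^2)$ respectively. Hence $\|F(W)\|\le C\delta$ and $|E(w)-E(W)|\le C\delta^2$.

In case (b), we first estimate $v$ in $L^4_\rho$. Let $\psi=\partial_{z_j}w$, and test the first equation of \eqref{eq:lin} with $\psi^3$. Since $\psi$ is bounded, \eqref{eq:adj} gives
$$\tfrac34\|\nabla(\psi^2)\|^2\le C\|\psi^2\|^2+C\delta\|\psi^3\|_{H^1_\rho}\le C\|\psi^2\|^2+C\delta\|\psi^2\|_{H^1_\rho}.$$
Thus $\|\psi^2\|_{H^1_\rho}\le C(\|\psi^2\|+\delta)$. By the compactness in \eqref{eq:gauss}, for every $\tau>0$ we have $\|f\|\le\tau\|f\|_{H^1_\rho}+C_\tau\|f\|_1$. Taking $f=\psi^2$ and $\tau$ small, we obtain
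$$\|\psi\|_4^2\le C(\|\psi\|^2+\delta)\le C\delta.$$
The Gaussian Poincar\'e inequality in $L^4$ now gives $\|v\|_4^2\le C\delta$. As $p\ge2$, the function $g'$ is locally Lipschitz, so the two brackets are $O(v^2)$ and $O(|v|^3)$. Hence $\|F(W)\|\le C\delta$ and $|E(w)-E(W)|\le C\delta^{3/2}$.

In both cases, Proposition \ref{pr:dec} gives $|E(W)-E(\Phi)|\le C\delta^{\gamma_0}$. Since $\delta$ is bounded on $\K_M$, this proves \eqref{eq:loj}.
\end{proof}

\subsection{Part 3: Convergence and conclusion of the theorems.}
The following lemma is the classical argument of \L ojasiewicz and Simon \cite{Lo,S}.

\begin{lemma}[Uniform convergence]\label{le:conv}
Let $\Theta(b)\ge E(\Phi)$ and $\gamma\in(1,2)$. Suppose that $w_b(s)$ satisfies \eqref{eq:loj} whenever $s\ge s_1\ge1-\log T$ and $\|w_b(s)-\Phi\|<\epsilon$. If $\|w_b(s_1)-\Phi\|$ is small enough, then $w_b(s)$ converges to a profile $\Phi_b$ with $\|\Phi_b-\Phi\|\le\epsilon/2$, and
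$$\|w_b(s)-\Phi_b\|\le C(1+s-s_1)^{-\alpha}\quad\text{for }s\ge s_1,\qquad\alpha=\frac{\gamma-1}{2-\gamma}.$$
The required smallness and the constant $C$ do not depend on $b$ or $s_1$.
\end{lemma}

\begin{proof}
Put $D(s)=E(w_b(s))-E(\Phi)\ge0$, so that $D'=-\|\partial_sw_b\|^2$. If $D$ vanishes at some time, $w_b$ is stationary from then on. As long as $D>0$ and $\|w_b-\Phi\|<\epsilon$, inequality \eqref{eq:loj} gives
$$-\big(D^{1-1/\gamma}\big)'\ge c\|\partial_sw_b\|\qquad\text{and}\qquad D'\le-cD^{2/\gamma}.$$
By the first inequality, $\|w_b(s')-w_b(s)\|\le CD(s)^{1-1/\gamma}$ for $s_1\le s\le s'$, up to the first exit time from the ball of radius $\epsilon$. By continuity of $E$, the number $D(s_1)$ is small. So $w_b$ stays in the ball of radius $\epsilon/2$ and has finite length. The second inequality gives $D(s)\le C(1+s-s_1)^{-\gamma/(2-\gamma)}$, and the rate follows.
\end{proof}

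\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
By Proposition \ref{pr:rad} and the symmetry $u\mapsto-u$, it suffices to prove Theorem \ref{th:2}. Let $w\in\K_M$ be close to $\Phi$. There is a rotation $R$, close to the identity, that maps $\{0\}\times\R^k$ onto $Z(w)$. Then $w\circ R$ is close to $\Phi$, and it satisfies condition (b) of Proposition \ref{pr:cyl} by Proposition \ref{pr:split}. Since $E$ and $\|F\|$ are invariant under rotations, \eqref{eq:loj} holds for every $w\in\K_M$ close to $\Phi$.

Now $\Theta(a)=E(\Phi)$, and $w_a(s_n)\to\Phi$ for some $s_n\to\infty$. Lemma \ref{le:conv} shows that $w_a(s)$ converges, necessarily to $\Phi$, with the rate \eqref{eq:rate}. If $\gamma_0=2$, then $\gamma=\frac32$ and $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Part (i) is Proposition \ref{pr:split} and \eqref{eq:loj} with $F(w)=0$.

For (ii), note that $\Theta$ is a decreasing limit of continuous functions, so $\{\Theta\ge E(\Phi)\}$ is closed. Fix a large $s_1$, and let $S$ be the intersection of this set with a small closed ball around $a$. Lemma \ref{le:conv} applies at time $s_1$ to every $b\in S$. Hence $w_b(s)\to\Phi_b$ uniformly on $S$, and $b\mapsto\Phi_b$ is continuous. By (i), the space
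$$Z_b=\{e:\partial_e\Phi_b=0\}=Z(\Phi_b)$$
has dimension $k$ and is continuous in $b$.

We now compare the rescalings at two points of $S$, as in Zaag \cite{Za}. Let $b_n\ne b_n'$ in $S$ tend to the same point $b$, and suppose that $e_n=(b_n'-b_n)/|b_n'-b_n|\to e$. For $s_n=-2\log|b_n'-b_n|$ we have
$$w_{b_n'}(y,s_n)=w_{b_n}(y+e_n,s_n).$$
In the limit, $\Phi_b(y)=\Phi_b(y+e)$. Subtracting the equations $F(\Phi_b)=0$ at $y$ and at $y+e$ gives $\partial_e\Phi_b=0$, that is, $e\in Z_b$.

Taking $b=a$ and shrinking the ball, we see that $S$ is the graph of a Lipschitz map $f$ over a compact subset of $Z_a$. At the point $b$ above $z$, the space $Z_b$ is the graph of a linear map $J_z$, which is continuous in $z$. By the previous paragraph and compactness,
$$f(z')-f(z)-J_z(z'-z)=o(|z'-z|)$$
uniformly as $|z'-z|\to0$. Whitney's extension theorem then extends $f$ to a $\mathcal C^1$ map.
\end{proof}

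For Theorem \ref{th:4}, monotonicity takes the place of (H). Let $\K_M^+$ be the set of $w\in\K_M$ with $w\ge0$ which, for each $i$, are even in $y_i$ and satisfy $y_i\partial_iw\le0$.

\begin{proposition}[Monotone profiles]\label{pr:mon}
Let $\Phi\in\K_M^+$ be a nonconstant profile. After a permutation of the coordinates, $\Phi$ is the cylinder over a decaying profile on $\R^\ell$ for some $\ell\le N$. Moreover, $\|\nabla_zw\|\le C\|F(w)\|$ for all $w\in\K_M^+$ close to $\Phi$.
\end{proposition}

\begin{proof}
See Section \ref{sec:mon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
If all blow-up limits at $0$ are constant, connectedness shows that there is only one. Otherwise let $\Phi$ be a nonconstant limit. By Proposition \ref{pr:mon} and case (a) of Proposition \ref{pr:cyl} (or Proposition \ref{pr:dec} if $\ell=N$), inequality \eqref{eq:loj} holds for $w_0(s)$ whenever it is close to $\Phi$. Lemma \ref{le:conv} concludes the proof.
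\end{proof}

\section{Proof of Propositions \ref{pr:rad}, \ref{pr:dec} and \ref{pr:mon}.}\label{sec:3}

\subsection{The condition (H) for radial profiles of $\R^3$.}\label{sec:rad}
We prove Proposition \ref{pr:rad}. Let $r=|\bar y|$ and $\sigma=r^2e^{-r^2/4}$, so that $(\sigma\Phi')'=-\sigma g(\Phi)$.

\subsubsection*{Step 1: The profile decreases to zero.}
This is known for positive radial profiles; we include a short proof. Let
$$P=r\sigma\Big(\tfrac12\Phi'^2+G(\Phi)\Big)+\frac{\sigma}{p+1}\Big[\Big(3-\frac{r^2}2\Big)\Phi\Phi'+\frac r2\Phi^2\Big].$$
Differentiating and using the equation, we get
$$P'=\frac{p-1}{4(p+1)}\,(r^2-2+8\beta)\,\sigma\Phi'^2,\qquad P(0)=P(\infty)=0.$$
Since $\Phi$ is not constant, $\Phi'$ does not vanish on any interval. Therefore $2-8\beta>0$, that is $p>5$, and $P<0$ on $(0,\infty)$. We put $r_0=\sqrt{2-8\beta}$.

At a positive zero of $\Phi$ we would have $P\ge0$. Also $\Phi(0)\ne0$, by uniqueness for the ODE. So we may assume $\Phi>0$. At a critical point $r>0$ we have $P=r\sigma\Phi g(\Phi)/(p+1)$, hence $\Phi''=-g(\Phi)>0$. Thus $\Phi$ has at most one positive critical point, and it is increasing beyond that point. In particular $\Phi$ is eventually strictly monotone, with a limit $l$. From
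\begin{equation}\label{eq:tail}
\sigma(r)\Phi'(r)=\int_r^\infty\sigma g(\Phi)
\end{equation}
we get $r\Phi'\to2g(l)$, so $l\in\{0,\kappa\}$. If $l=\kappa$, then \eqref{eq:tail} shows that $\Phi'$ and $\Phi-\kappa$ eventually have the same sign, which is impossible. Hence $l=0$, and $\Phi'<0$ on $(0,\infty)$.

\subsubsection*{Step 2: Reduction to radial eigenfunctions.}
Since $\ell=3$, only $\lambda=\frac12$ has to be considered in (H). On spherical harmonics of degree $n$, the operator $L_\Phi$ acts as
$$\partial_r^2+\Big(\frac2r-\frac r2\Big)\partial_r-\frac{n(n+1)}{r^2}+g'(\Phi).$$
For $n=1$, the positive function $-\Phi'$ is an eigenfunction with eigenvalue $\frac12$. So $\frac12$ is the top eigenvalue and is simple. For $n\ge2$ the top eigenvalue is strictly smaller. Hence an eigenfunction $\varphi\neq0$ with eigenvalue $\frac12$ that is orthogonal to the $\partial_i\Phi$ is radial.

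For such $\varphi$, the function $\chi=r\varphi e^{-r^2/8}$ belongs to $H^1(0,\infty)$, vanishes at $0$, and solves
$$\chi''+q\chi=0,\qquad q=p\Phi^{p-1}-\beta+\frac14-\frac{r^2}{16}.$$
By Step 1, $q$ is decreasing. The number $Q_{1/2}(\varphi)$ is a positive multiple of
$$I=\int_0^\infty(r^2-r_0^2)\chi^2\,dr,$$
so it remains to show that $I>0$.

\subsubsection*{Step 3: Positivity of $I$.}
Since $q<0$ for large $r$, the function $\chi$ has a last zero $r_*\ge0$. We may assume that $\chi>0$ on $(r_*,\infty)$. Let $r_1$ be a maximum point of $\chi$ on that interval. Then $q(r_1)>0$. Otherwise $\chi$ would be convex on $[r_1,\infty)$ with $\chi'(r_1)=0$, and could not tend to zero.

On $[0,r_1]$ we use Sonin's function, which satisfies
$$\Big(\chi^2+\frac{\chi'^2}q\Big)'=-\frac{q'\chi'^2}{q^2}\ge0.$$
It follows that $\chi^2\le\chi(r_1)^2$ on $[0,r_1]$, and so
\begin{equation}\label{eq:in}
\int_0^{r_1}(r^2-r_0^2)\chi^2\ge-r_0^2\,r_1\chi(r_1)^2.
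\end{equation}

On $[r_1,\infty)$ we compare $\chi$ with $\chi_0=r^{-2\beta}e^{-r^2/8}$. This function satisfies
$$\chi_0''+q\chi_0=\Big(p\Phi^{p-1}+\frac{2\beta(2\beta+1)}{r^2}\Big)\chi_0>0,\qquad(2r\chi_0^2)'=-(r^2-r_0^2)\chi_0^2.$$
The Wronskian $\chi'\chi_0-\chi\chi_0'$ is therefore decreasing on $[r_1,\infty)$. It is also integrable there, so it is positive. Thus $\chi/\chi_0$ is increasing on $[r_1,\infty)$.

Let $c$ be the value of $\chi/\chi_0$ at $\max\{r_0,r_1\}$. Then $(r^2-r_0^2)(\chi^2-c^2\chi_0^2)\ge0$ for all $r\ge r_1$, and $c\chi_0(r_1)\ge\chi(r_1)$. Hence
\begin{equation}\label{eq:out}
\int_{r_1}^\infty(r^2-r_0^2)\chi^2\ge2r_1c^2\chi_0(r_1)^2\ge2r_1\chi(r_1)^2.
\end{equation}
Adding \eqref{eq:in} and \eqref{eq:out}, we obtain $I\ge8\beta r_1\chi(r_1)^2>0$. This proves Proposition \ref{pr:rad}.\hfill$\square$

\subsection{The inequality at a decaying profile.}\label{sec:dec}
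We prove Proposition \ref{pr:dec}. Here all functions are defined on $\R^\ell$, and $r=|\bar y|$.

\subsubsection*{Step 1: Barriers.}
If $U$ is bounded and $U\le\beta/2$ on $\{r>R\}$, then $\Lc-\beta+U$ satisfies the comparison principle there for functions in $H^1_\rho$. This is seen by testing with the positive part of the difference. We have
$$(\Lc-\beta)r^{-m}=\Big(\frac m2-\beta\Big)r^{-m}+O(r^{-m-2}).$$
Since $(\Lc-\beta+\Phi^{p-1})\Phi=0$ and $\Phi\to0$, comparison with $r^{-\beta}$ gives $\Phi^{p-1}=O(1/r)$.

Next let $B_\pm=r^{-2\beta}(1\mp r^{-1/2})$. For every $U=O(1/r)$,
\begin{equation}\label{eq:bar}
(\Lc-\beta+U)B_\pm=\mp\tfrac14r^{-2\beta-1/2}+O(r^{-2\beta-1}).
\end{equation}
Comparison with $B_+$ and $B_-$ gives
\begin{equation}\label{eq:two}
c(1+r)^{-2\beta}\le\Phi\le C(1+r)^{-2\beta}.
\end{equation}

\subsubsection*{Step 2: The linear problem.}
Let $\mathcal N$ be the kernel of $L_\Phi$ in $L^2_\rho$, which is finite dimensional. Choose $0\le\zeta\in\mathcal C_c^\infty$ such that $\langle\zeta\varphi,\varphi\rangle>0$ for all nonzero $\varphi\in\mathcal N$. Put $Y=\zeta\mathcal N$, and let $\Pi$ be the orthogonal projection onto $Y$. For $f\in L^2_\rho$ and $\xi\in Y$, the problem
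\begin{equation}\label{eq:aug}
L_\Phi v=f+\mu,\qquad\Pi v=\xi,\qquad\mu\in Y
\end{equation}
has a unique solution $(v,\mu)$. Indeed, the condition $f+\mu\perp\mathcal N$ determines $\mu$, and $\Pi v=\xi$ then determines the component of $v$ in $\mathcal N$. We have
\begin{equation}\label{eq:L2}
\|v\|_{H^1_\rho}+\|\mu\|\le C(\|f\|+\|\xi\|).
\end{equation}
If $f/\Phi^p$ is bounded, then $v$ is continuous and
\begin{equation}\label{eq:sup}
\|v/\Phi\|_{L^\infty}\le C\big(\|f/\Phi^p\|_{L^\infty}+\|\xi\|\big).
\end{equation}
On a large fixed ball, this follows from \eqref{eq:L2} and interior elliptic estimates. Outside the ball, $\mu=0$ and $\Phi^p\le Cr^{-2\beta-2}$. So \eqref{eq:bar} with $U=p\Phi^{p-1}$ allows us to compare $\pm v$ with a multiple of $B_+$, and \eqref{eq:two} gives \eqref{eq:sup}.

\subsubsection*{Step 3: An analytic family.}
For small $\xi\in Y$, we look for $W_\xi=\Phi(1+h)$, with $h$ small in the space $\mathcal C_b$ of bounded continuous functions, such that
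$$F(W_\xi)=\mu_\xi\in Y,\qquad\Pi(W_\xi-\Phi)=\xi.$$
This is \eqref{eq:aug} with $v=\Phi h$ and $f=-\Phi^pn(h)$, where $n(h)=(1+h)^p-1-ph$. The map $n$ is analytic on the open unit ball of $\mathcal C_b$ and vanishes to second order at $0$. By \eqref{eq:sup} and the analytic implicit function theorem, there is a solution $h=h_\xi$, analytic in $\xi$, with $h_0=0$. By \eqref{eq:L2}, the map $\xi\mapsto W_\xi$ is also analytic with values in $H^1_\rho$.

Hence $\mathcal E(\xi)=E(W_\xi)$ is real analytic near $0$. Its derivative in a direction $\xi'\in Y$ is
$$-\langle\mu_\xi,\partial_{\xi'}W_\xi\rangle=-\langle\mu_\xi,\Pi\partial_{\xi'}W_\xi\rangle=-\langle\mu_\xi,\xi'\rangle.$$
Thus $\nabla\mathcal E(\xi)=-\mu_\xi$, which vanishes at $\xi=0$. The gradient inequality of \L ojasiewicz \cite{Lo} states that, near a critical point $0$ of a real analytic function $\mathcal E$, one has $|\mathcal E-\mathcal E(0)|\le C|\nabla\mathcal E|^{\gamma_0}$ for some $\gamma_0\in(1,2]$. Therefore
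\begin{equation}\label{eq:fin}
|E(W_\xi)-E(\Phi)|\le C\|\mu_\xi\|^{\gamma_0}.
\end{equation}
If $\mathcal N=\{0\}$, the family consists of $\Phi$ alone and we take $\gamma_0=2$.

\subsubsection*{Step 4: Comparison with the family.}
Let $w\in\K_M$ with $\|w-\Phi\|<\epsilon$. Put $\xi=\Pi(w-\Phi)$ and $v=w-W_\xi$. Then $\Pi v=0$ and
$$L_\Phi v=F(w)-Uv-\mu_\xi,\qquad U=\int_0^1g'(W_\xi+\tau v)\,d\tau-g'(\Phi).$$
The function $U$ is uniformly bounded, and it tends to zero locally uniformly as $\epsilon\to0$. By \eqref{eq:gauss},
$$\|Uv\|\le\Big(\sup_{r\le R}|U|+\frac CR\Big)\|v\|_{H^1_\rho}.$$
We choose $R$ large and then $\epsilon$ small, so that this term can be absorbed in \eqref{eq:L2}. We obtain
$$\|v\|_{H^1_\rho}+\|\mu_\xi\|\le C\|F(w)\|.$$
Since $\langle F(W_\xi),v\rangle=\langle\mu_\xi,\Pi v\rangle=0$, Taylor's formula gives
$$|E(w)-E(W_\xi)|\le C\|v\|_{H^1_\rho}^2\le C\|F(w)\|^2.$$
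Together with \eqref{eq:fin}, this proves Proposition \ref{pr:dec}.\hfill$\square$

\subsection{Monotone profiles.}\label{sec:mon}
We prove Proposition \ref{pr:mon}. For a profile $\Psi$ in any dimension, let $\lambda_0(\Psi)$ be the top eigenvalue of $L_\Psi$, which has a positive eigenfunction. Testing the equation $F(\Psi)=0$ with $\Psi$, we find
$$\langle L_\Psi\Psi,\Psi\rangle=(p-1)\int|\Psi|^{p+1}\rho=\|\Psi\|^2+(p-1)\|\nabla\Psi\|^2.$$
Therefore
\begin{equation}\label{eq:top}
\lambda_0(\Psi)\ge1\ \text{ if }\Psi\not\equiv0,\qquad\lambda_0(\Psi)>1\ \text{ if $\Psi$ is not constant}.
\end{equation}

\subsubsection*{Step 1: Decay.}
The strong maximum principle gives $\Phi>0$. Order the coordinates so that $\partial_i\Phi\not\equiv0$ exactly for $i\le\ell$, and regard $\Phi$ as a function of $\bar y=(r,y')\in\R\times\R^{\ell-1}$. Let
$$\Psi(y')=\lim_{r\to\infty}\Phi(r,y').$$
Integrate $F(\Phi)=0$ over $R\le r\le2R$ against $dr/r$, and let $R\to\infty$. The terms $\partial_r^2\Phi$ and $r\partial_r\Phi$ contribute $o(1)$, so $\Psi$ is a profile on $\R^{\ell-1}$. For $\ell=1$ this means that $\Psi$ is a zero of $g$.

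Suppose that $\Psi\not\equiv0$. Let $\varphi>0$ be the top eigenfunction of $L_\Psi$, and put
$$m(r)=-\int\partial_r\Phi(r,y')\varphi(y')\rho\,dy'\ge0,\qquad r>0.$$
We have $L_\Phi\partial_r\Phi=\frac12\partial_r\Phi$, and $g'(\Phi)\ge g'(\Psi)$ because $\Phi\ge\Psi\ge0$. By \eqref{eq:top},
$$m''-\frac r2m'\le-\big(\lambda_0(\Psi)-\tfrac12\big)m\le0.$$
So $e^{-r^2/4}m'$ is nonincreasing. It tends to zero because $m'$ is bounded, and hence $m'\ge0$. On the other hand, $m$ is nonnegative and integrable, since $\Phi$ is bounded. Thus $m\equiv0$, which contradicts $\partial_1\Phi\not\equiv0$.

We conclude that $\Psi\equiv0$. The same argument applies to each $i\le\ell$. If $e_i$ is the $i$-th basis vector, then $\Phi(\bar y)\le\Phi(y_ie_i)$ by monotonicity. So $\Phi$ is decaying on $\R^\ell$.

\subsubsection*{Step 2: The estimate on $\nabla_zw$.}
There is nothing to prove if $\ell=N$. Otherwise, suppose that the estimate fails. Then there are $j>\ell$ and $w_n\to\Phi$ in $\K_M^+$ with $\|F(w_n)\|/\|\partial_jw_n\|\to0$. Lemma \ref{le:comp} gives $\psi\ne0$ such that $L_\Phi\psi=\frac12\psi$ and $y_j\psi\le0$.

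Let $\varphi(\bar y)>0$ be the top eigenfunction of $L_\Phi$ on $\R^\ell$. Then $y_j\varphi$ is an eigenfunction on $\R^N$ with eigenvalue $\lambda_0(\Phi)-\frac12$, which is larger than $\frac12$ by \eqref{eq:top}. Hence $\langle\psi,y_j\varphi\rangle=0$. This is impossible, since $y_j\psi\varphi$ is nonpositive and not identically zero. Proposition \ref{pr:mon} is proved.\hfill$\square$

\end{document}
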